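# Absorbing boundaries, backflow, and exactly consistent crossing probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the path decomposition expansion to absorbing, possibly time dependent, boundary conditions, and determine when the histories "the particle has stayed in $x<0$" and "it has not" decohere exactly. For a state in the domain of the Hamiltonian with no node at the origin, a bounded boundary parameter achieving this at all times exists if and only if there is no backflow. The parameter is then unique, and the crossing probability is the integrated current. For each constant parameter we find all decoherent states of that domain, in any locally bounded potential that is bounded below. For reflecting boundaries we prove that consistency over one time interval forces consistency over all, provided the potential is subquadratic; the harmonic oscillator shows that this is sharp. Earlier exact solutions had no probability flow through the origin. Ours include every free Gaussian packet aimed at it.

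## I. INTRODUCTION

Quantum mechanics gives the probability that a particle is to the right of the origin at the instant $t$. It has no equally accepted rule for the probability that the particle has been there at some instant of $[0,t]$. Looking more and more often does not supply one, because the particle then never leaves its initial region [1].

In the consistent histories approach the question has an answer when the amplitudes for crossing and not crossing do not interfere. Hartle [2] and Yamada and Takagi [3] found that in general they do, antisymmetric states being an exception. Egusquiza and Muga [4] observed that the path decomposition expansion (PDX) [5,6] remains valid when the hard wall is replaced by the condition $\psi(0)=\beta\psi'(0)$, with $\beta$ real. This gave a consistent family for each $\beta$, again with zero probability of crossing. Wallden [7] treated general regions, listed several mechanisms for exact decoherence, and noted that none of them lets any probability leak.

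Nonzero crossing probabilities have been obtained with approximate decoherence, by adding an environment [8] or a weak complex potential [9]. Halliwell and Yearsley [9] found in this way that the probability is approximately the integrated current, and that backflow precludes decoherence. Separately, complex boundary conditions have served as detector models [10,11], and have been derived from rescaled repeated measurements [12].

In this paper we use these complex conditions in the PDX. Decoherence can then be exact while probability flows through the origin. The requirement of no flow in [4] becomes the requirement of no backflow, which admits an open set of states. That a boundary condition matched to the wave function reproduces its flux is elementary, and is close to an observation of Jurić and Nikolić [13]. Most of the work lies in the converse statements, which show that there are no other solutions.

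We first construct the restricted propagator. We then classify the decoherent states for variable and for constant boundary conditions, and return to the question of [2–4] for a single time interval. Finally we examine what follows for the time of arrival.

## II. THE PDX WITH AN ABSORBING BOUNDARY

We set $\hbar=2m=1$ and $\ell=-\partial_x^2+V$. The potential is real, locally bounded and bounded below; adding a constant, we take $V\ge0$. Let $H$ be the self-adjoint operator defined by $\ell$ on the line, $U(t)=e^{-iHt}$, $Q$ the projector onto $x<0$, and $P=1-Q$. Let $H_N$ be the Neumann operator on $L^2(\mathbb R_-)$. Scalar products are antilinear on the left.

### A. Solutions on the half-line

A *solution* is a continuous map $v:[0,T]\to L^2(\mathbb R_-)$ satisfying $i\partial_tv=\ell v$ in the sense of distributions. For $\eta\in C_c^\infty(0,T)$, the average $v_\eta=\int\eta v\,dt$ obeys $\ell v_\eta=-iv_{\eta'}$, so it has a value and a slope at $x=0$. This defines two distributions in time, the boundary value $a_v$ and the boundary slope $f_v$, which depend continuously on $v$.

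If $f_v=0$, then $v_\eta\in D(H_N)$ for all $\eta$, and hence $v(t)=e^{-iH_Nt}v(0)$. The same holds for any other self-adjoint boundary condition.

For $\operatorname{Im}z>0$, let $y_z$ be the square integrable solution of $\ell y=zy$ on $\mathbb R_-$ with $y_z'(0)=1$, and put $m(z)=y_z(0)$. Standard Weyl theory [14] gives

$$\operatorname{Im}m(z)=\operatorname{Im}z\,\|y_z\|^2. \tag{1}$$

It also shows that $H_N$ has simple spectrum, with spectral measure $d\rho=\lim_{\epsilon\downarrow0}\pi^{-1}\operatorname{Im}m(E+i\epsilon)\,dE$. Write $\|f\|_\gamma^2=\int_0^Te^{-2\gamma t}|f|^2dt$.

**Lemma 1.** *For $\varphi\in L^2(\mathbb R_-)$ and $f\in L^2(0,T)$ there is exactly one solution with $v(0)=\varphi$ and $f_v=f$. Both $v$ and $a_v\in L^2(0,T)$ depend boundedly on $(\varphi,f)$. If $\varphi=0$, then*

$$\|a_v\|_\gamma\le c\,\gamma^{-1/2}\|f\|_\gamma\qquad(\gamma\ge1), \tag{2}$$

*with $c$ depending only on $V$. Any two such solutions satisfy*

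$$\langle v_1(t),v_2(t)\rangle-\langle v_1(0),v_2(0)\rangle=i\int_0^t(\bar a_1f_2-\bar f_1a_2)\,ds. \tag{3}$$

*Proof.* Uniqueness was noted above. We first bound $m$. Let $z=k^2$, with $\operatorname{Im}k>0$ and $\operatorname{Im}z=\gamma\ge1$. Fix a smooth, compactly supported $\chi$ on $(-\infty,0]$ that equals one near the origin, and set $b=i\chi e^{-ikx}/k$. Then

$$(\ell-z)b=\left[\frac ik(V\chi-\chi'')-2\chi'\right]e^{-ikx}$$

has norm at most some $c_0$ independent of $z$. Integration by parts gives $\int y_z(\ell-z)b\,dx=i/k-m$. By (1),

$$|m|\le\gamma^{-1/2}+c_0(|m|/\gamma)^{1/2},$$

and therefore $|m|\le(2+c_0^2)\gamma^{-1/2}$.

Now take $\varphi\in D(H_N)$ and $f\in C_c^\infty(0,T)$. Subtracting $f(t)x\chi(x)$ and using Duhamel's formula for $H_N$, we obtain a classical solution for all $t\ge0$. For classical solutions, (3) is an integration by parts.

If $\varphi=0$, the transform $\tilde v(z)=\int_0^\infty e^{izt}v\,dt$ equals $\tilde f(z)y_z$. Thus $\tilde a_v=m\tilde f$, and Plancherel's theorem gives (2). Equation (3) then gives $\|v(t)\|\le C\|f\|_{L^2}$.

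If $f=0$, the evolution is unitary. Pair it in (3) with the solution having data $(0,f_2)$. This gives $|\int\bar a_vf_2|\le C\|\varphi\|\,\|f_2\|_{L^2}$, so $\|a_v\|_{L^2}\le C\|\varphi\|$. All the statements extend by linearity and density. ∎

Taking $\gamma$ large in (2) yields a uniqueness principle:

$$v(0)=0,\quad f_v\in L^2,\quad |f_v|\le K|a_v|\ \text{a.e. for a constant }K\quad\Longrightarrow\quad v=0. \tag{4}$$

### B. The restricted propagator

Let $\lambda\in L^\infty(0,T)$, and impose

$$\partial_xv(0,t)=\lambda(t)\,v(0,t). \tag{5}$$

By (2), the map $f\mapsto\lambda a_v$ at fixed $\varphi$ is a contraction in $\|\cdot\|_\gamma$ for large $\gamma$. Hence (5) has exactly one solution with $v(0)=\varphi$ and $f_v\in L^2$. It depends boundedly on $\varphi$, and we write it $v(t)=U_r(t)\varphi$. By (3),

$$\|U_r(t)\varphi\|^2=\|\varphi\|^2-2\int_0^t\operatorname{Im}\lambda\,|a_v|^2ds. \tag{6}$$

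We call $\lambda$ *passive* if $\operatorname{Im}\lambda\ge0$. Real constants $\lambda=1/\beta$ are the conditions of [4], and $\lambda=\infty$ will denote the hard wall.

For $\chi\in D(H)$, apply (3) to $QU(s-t)\chi$ and $v(s)$. The result is

$$\langle\chi,U(t)\varphi\rangle=\langle\chi,U_r(t)\varphi\rangle+i\int_0^t\overline{\big[(\partial_x-\bar\lambda(s))U(s-t)\chi\big](0)}\;a_v(s)\,ds. \tag{7}$$

This is the PDX, with the same symmetric crossing term as in [4]. It thus holds for complex and time dependent $\lambda$. As in [4], we regard the choice of $\lambda$ as part of the definition of the histories.

### C. Two analyticity properties

For $\psi\in L^2(\mathbb R)$, put $u(t)=U(t)\psi$, and let

$$A(t)=u(0,t),\qquad F(t)=\partial_xu(0,t).$$

In general these are distributions. For $\psi\in D(H)$ they are continuous functions, bounded by a multiple of the graph norm, and the current through the origin is $J=2\operatorname{Im}(\bar AF)$.

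For constant $\lambda$ define

$$\mathcal S_\lambda=\{\psi:\ F=\lambda A\text{ at all real times}\},$$

with $A=0$ as the condition for $\mathcal S_\infty$. Each $\mathcal S_\lambda$ is a closed subspace invariant under all $U(t)$, so it reduces $H$.

**Lemma 2.** *Let $\lambda$ be constant.*

*(i) If the condition defining $\mathcal S_\lambda$ holds on an open interval of times, then $\psi\in\mathcal S_\lambda$.*

*(ii) If $\lambda$ is finite and passive, and $\varphi\ne0$, then the boundary value of $U_r(t)\varphi$ is nonzero for almost every $t$.*

*Proof.* (i) Replace $\psi$ by $\int\eta(s)U(s)\psi\,ds\in D(H)$, with $\eta$ smooth and of small support. Since $H\ge0$, the function $F-\lambda A$ (or $A$, if $\lambda=\infty$) is then holomorphic in the lower half-plane and continuous up to the real axis. It vanishes on an interval, so it vanishes identically. Now let $\eta\to\delta$.

(ii) We have $U_r(t)=e^{-iK_\lambda t}$, where $K_\lambda$ is the operator of the closed form

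$$\int_{-\infty}^0(|y'|^2+V|y|^2)\,dx-\lambda|y(0)|^2.$$

Since $|y(0)|^2\le\epsilon\|y'\|^2+\epsilon^{-1}\|y\|^2$, a real shift puts the numerical range of $K_\lambda$ in the sector $-\pi/4\le\arg\le0$. Therefore $G(t)=(e^{-iK_\lambda t}\varphi)(0)$ is holomorphic for $-3\pi/4<\arg t<0$ [15].

The function $G(t-i\epsilon)$ is the boundary value of $U_r(t)e^{-\epsilon K_\lambda}\varphi$, so it converges to $a_v$ in $L^2(0,T)$ as $\epsilon\downarrow0$. Thus $G$ is locally of Hardy class, with nontangential limit $a_v$. By the Luzin–Privalov theorem [16], either $a_v\neq0$ almost everywhere or $G\equiv0$.

In the second case, $e^{-\epsilon K_\lambda}\varphi$ has zero value and slope at the origin for all $\epsilon>0$, and so equals $e^{-\epsilon H_N}\varphi$. In the eigenfunction expansion of $H_N$, its value at the origin is $\int e^{-\epsilon E}\hat\varphi(E)\,d\rho(E)$. This vanishes for all $\epsilon>0$ only if $\varphi=0$. ∎

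## III. HISTORIES AND CROSSING PROBABILITIES

### A. Consistency and backflow

The class operators for staying in $x<0$ during $[0,t]$, and for not doing so, are

$$C_1(t)=U^\dagger(t)U_r(t)Q,\qquad C_2(t)=1-C_1(t).$$

For a normalized state let $p_j=\|C_j\psi\|^2$ and $d=\langle C_2\psi,C_1\psi\rangle$. The histories *decohere* if $d=0$. This implies that they are *consistent*, meaning $\operatorname{Re}d=0$.

Let $\psi\in D(H)$, $v=U_rQ\psi$ and $r=Qu-v$. Then $d=\langle r,v\rangle$ and $r(0)=0$, so (3) gives

$$d(t)=-i\int_0^t\overline{\big(f_r-\bar\lambda a_r\big)}\;a_v\,ds. \tag{8}$$

**Theorem 1.** *Let $\psi\in D(H)$, and let $\lambda$ be bounded and passive. If*

$$F(t)=\lambda(t)A(t)\quad\text{for almost every }t\in[0,T], \tag{9}$$

*then the histories decohere for every $t\in[0,T]$, with*

$$p_2(t)=1-p_1(t)=\|P\psi\|^2+\int_0^tJ(s)\,ds. \tag{10}$$

*Conversely, decoherence for every $t\in[0,T]$ implies (9) in each of the following cases:*

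*(a) $A$ has no zero in $[0,T]$;*

*(b) $\lambda$ is constant and $Q\psi\ne0$.*

*Proof.* Under (9), $Qu$ satisfies (5), so $v=Qu$. The two branches are $U^\dagger Qu$ and $U^\dagger Pu$. They are orthogonal, and (6) gives (10).

Conversely, suppose $d\equiv0$. By (8), $f_r=\bar\lambda a_r$ almost everywhere on the set where $a_v\neq0$. In case (b) this set has full measure, by Lemma 2(ii).

In case (a), consider the remaining times, at which $a_v=0$. There $f_v=\lambda a_v=0$ too, so $a_r=A$ and $f_r=F$. Hence

$$|f_r|\le\frac{\max|F|}{\min|A|}\,|a_r|$$

at those times.

In both cases $|f_r|\le K|a_r|$ almost everywhere, and (4) gives $r=0$. Thus $Qu=v$, which implies (9). ∎

Since $\operatorname{Im}(F/A)=J/(2|A|^2)$, we obtain the following criterion.

**Corollary.** *Let $\psi\in D(H)$ have no node at the origin during $[0,T]$. A bounded passive boundary condition for which the histories decohere at every $t\le T$ exists if and only if $J\ge0$ on $[0,T]$. The only such condition is $\lambda=F/A$.*

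The states with $J>0$ on $[0,T]$ form an open subset of $D(H)$ in the graph norm, and all of them qualify. The consistent states of [3,4] have $J\equiv0$.

As an example, take $V=0$ and $\psi\propto\exp[-(x-x_0)^2/4\sigma^2+ik_0x]$, with $x_0\le0<k_0$. Then

$$\lambda(t)=\frac{x_0+2ik_0\sigma^2}{2(\sigma^2+it)},\qquad\operatorname{Im}\lambda(t)=\frac{2k_0\sigma^4-x_0t}{2(\sigma^4+t^2)}>0\quad(t\ge0).$$

The histories decohere exactly for all $t\ge0$, and

$$p_2(t)=\frac12\operatorname{erfc}\left(-\frac{\sigma(x_0+2k_0t)}{\sqrt{2(\sigma^4+t^2)}}\right).$$

States with nodes are reached by a limit. Let $\psi\in D(H)$ be any state with $J\geq0$ on $[0,T]$. Where $F\neq0$, put $\beta=A/F$ and $\lambda_\epsilon=1/(\beta-i\epsilon)$; elsewhere put $\lambda_\epsilon=0$. Since $\operatorname{Im}\beta\le0$, the function $\lambda_\epsilon$ is passive and bounded by $1/\epsilon$.

Where $F=0$ we have $f_r=0$. Elsewhere $a_r=(\beta-i\epsilon)f_r+i\epsilon F$. In both cases

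$$\frac{d}{dt}\|r\|^2=-2\operatorname{Im}(\bar a_rf_r)\le-2\epsilon|f_r|^2+2\epsilon|F||f_r|\le\frac\epsilon2|F|^2.$$

Thus $U_r(t)Q\psi\to Qu(t)$ uniformly as $\epsilon\to0$. The propagators are contractions, so they have weak limit points. Every such limit gives exact decoherence, with the probabilities (10).

This covers states that start entirely on one side. For $V=0$ and $\psi\propto\theta(-x)x^2e^{-x^2/4}$, Gaussian integration gives

$$\frac FA=\frac{2i}{\sqrt\pi\,t}\left(1-\frac it\right)^{-1/2},$$

whose imaginary part is positive for all $t>0$. The crossing probability rises from $0$ to $1/2$.

### B. Fixed boundary conditions

So far $\lambda$ has been adapted to the state. We now fix a finite passive constant $\lambda$. By Theorem 1(b) and Lemma 2(i), the states of $D(H)$ that decohere for all $t\le T$ are exactly those in $\mathcal S_\lambda$, together with the trivial ones having $Q\psi=0$. Moreover, by density,

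$$QU(t)\psi=U_r(t)Q\psi\qquad\text{for every }\psi\in\mathcal S_\lambda,\ t\ge0, \tag{11}$$

so all states of $\mathcal S_\lambda$ decohere. It remains to find this space.

Let $c(x,E)$ and $s(x,E)$ solve $\ell y=Ey$, with value and slope $(1,0)$ and $(0,1)$ at the origin. We use the eigenfunction expansion of $H$ [14]. There are a positive measure $\tau$ and a real nonnegative $2\times2$ matrix $\Gamma(E)$ of unit trace such that

$$\psi\mapsto\hat\psi(E)=\int(c,s)^{\mathsf T}\psi\,dx$$

is unitary onto $L^2(\Gamma\,d\tau)$ and diagonalizes $H$. The inverse is $\psi=\int(c,s)\,\Gamma\hat\psi\,d\tau$.

Put $e_\lambda=(1,\lambda)^{\mathsf T}$, $e_\infty=(0,1)^{\mathsf T}$, and $X_\lambda=\{E:e_\lambda\in\operatorname{Ran}\Gamma(E)\}$. Below, $\Gamma^{-1}$ is the inverse on the range.

**Theorem 2.** *The space $\mathcal S_\lambda$ consists of the states*

$$\psi(x)=\int_{X_\lambda}h(E)\,\big(c(x,E),s(x,E)\big)e_\lambda\,d\tau(E), \tag{12}$$

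*with $\|\psi\|^2=\int_{X_\lambda}|h|^2\,e_\lambda^\dagger\Gamma^{-1}e_\lambda\,d\tau<\infty$.*

*If $\operatorname{Im}\lambda>0$, then $\mathcal S_\lambda\ne\{0\}$ if and only if $H$ has spectrum of multiplicity two. For every normalized state in it, $p_2(t)$ is strictly increasing.*

*Proof.* Since $\mathcal S_\lambda$ reduces $H$, it suffices to consider states of bounded energy. For these,

$$(A(t),F(t))^{\mathsf T}=\int e^{-iEt}\,\Gamma\hat\psi\,d\tau.$$

A finite measure is determined by its Fourier transform. Hence $\psi\in\mathcal S_\lambda$ if and only if $\Gamma\hat\psi=h\,e_\lambda$ almost everywhere, for some scalar function $h$. Such an $h$ must vanish outside $X_\lambda$, and (12) follows.

For nonreal $\lambda$, the vector $e_\lambda$ is not a multiple of a real vector, so it cannot span the range of a real matrix of rank one. Thus $X_\lambda$ is the set where $\Gamma$ has rank two.

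Finally, if $\psi\in\mathcal S_\lambda$ and $Q\psi=0$, then (11) gives $A=F=0$ for $t>0$. By Lemma 2(i) this holds at all times, so $\Gamma\hat\psi=0$ and $\psi=0$. For a normalized state we may therefore apply Lemma 2(ii), and (6) gives strict monotonicity. ∎

By a theorem of Kac [17], the singular spectrum of $H$ is simple. The criterion therefore asks for doubly degenerate absolutely continuous spectrum. It holds for free and periodic motion, and fails for confining potentials.

For $V=0$, Eq. (12) says that the momentum wave function is arbitrary for $k>0$, while

$$\tilde\psi(-k)=R(k)\,\tilde\psi(k),\qquad R(k)=\frac{ik-\lambda}{ik+\lambda}\qquad(k>0). \tag{13}$$

The hard wall gives $R=-1$, the case of [3]. Real $\lambda$ gives $|R|=1$, the case of [4]. The whole half-plane $\operatorname{Im}\lambda>0$ gives new families, with $|R|<1$.

For instance, let $\lambda=i\kappa$, and take the positive momenta in $|k-\kappa|\le\epsilon\kappa$, with $\epsilon<1$. Then $|R|\le\epsilon$. Let $\psi_\pm$ be the parts of positive and negative momentum, so that $\|PU(t)\psi\|\to\|\psi_\pm\|$ as $t\to\pm\infty$. If the packet starts early enough, $p_2$ rises from below $2\epsilon^2$ to above $1-2\epsilon^2$. Almost certain crossing is thus compatible with exact decoherence, under a time independent boundary condition.

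Condition (13) states that $(\partial_x-\lambda)\psi$ is odd. If $\operatorname{Re}\lambda<0$, the classical method of images therefore continues *any* $\varphi\in L^2(\mathbb R_-)$ to an element of $\mathcal S_\lambda$, by

$$\psi(x)=\varphi(-x)+2\lambda\int_0^xe^{\lambda(x-y)}\varphi(-y)\,dy\qquad(x>0).$$

For such $\lambda$, every detection time density given by the absorbing boundary rule [10,11] is, up to normalization, the derivative of an exactly decoherent probability.

### C. A single time interval

The question posed in [2–4] is whether the particle stays on the same side, left or right, during one given interval $[0,T]$. Let $\lambda\in\mathbb R\cup\{\infty\}$, and let $\hat U_r$ be the unitary evolution with this boundary condition on both half-lines. The class operator $C=U^\dagger(T)\hat U_r(T)$ is unitary, so

$$\operatorname{Re}\langle(1-C)\psi,C\psi\rangle=-\tfrac12\|(1-C)\psi\|^2.$$

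Consistency is therefore equivalent to $U(T)\psi=\hat U_r(T)\psi$. This could conceivably happen by accident at an isolated time, and Wallden [7] exhibited such a recurrence in a box. The next theorem excludes accidents.

**Theorem 3.** *Suppose $V(x)=o(x^2)$ as $x\to-\infty$, or as $x\to+\infty$. For any single $T>0$, a state $\psi\in L^2(\mathbb R)$ makes these histories consistent if and only if $\psi\in\mathcal S_\lambda$. The hypothesis cannot be weakened to $V=O(x^2)$.*

For bounded potentials, related uniqueness theorems at two times are reviewed in [18]. Entire functions of exponential type were used for a discrete version in [19].

*Proof.* If $\psi\in\mathcal S_\lambda$, then $U(t)\psi=\hat U_r(t)\psi$ by uniqueness on each half-line.

For the converse we may assume, by reflection, that the growth condition holds on the left. The function $r(t)=Q[U(t)-\hat U_r(t)]\psi$ is a solution with $r(0)=r(T)=0$. Hence

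$$W(z)=\int_0^Te^{izt}r(t)\,dt$$

is an entire function with values in $L^2(\mathbb R_-)$. It satisfies $\ell W=zW$ and $\|W(z)\|\le2Te^{T|z|}$. With the cutoff $\chi$ of Lemma 1, its slope at the origin is

$$\Phi(z)=\int W(z)\,(\ell-z)\chi\,dx.$$

So $\Phi$ is entire of exponential type, and $W(z)=\Phi(z)y_z$ for $\operatorname{Im}z>0$.

Suppose $\Phi\not\equiv0$. If $E_0$ is real and $\Phi(E_0)\neq0$, then (1) gives

$$\operatorname{Im}m(E+i\epsilon)=\epsilon\,\frac{\|W(E+i\epsilon)\|^2}{|\Phi(E+i\epsilon)|^2}\longrightarrow0$$

uniformly for $E$ near $E_0$. Thus $E_0$ is not in the spectrum of $H_N$. That spectrum therefore consists of simple eigenvalues, all of them zeros of $\Phi$. By Jensen's formula, the number $N(E)$ of eigenvalues not exceeding $E$ is $O(E)$.

On the other hand, fix $\delta>0$. For large $L$ we have $V\le\delta^2L^2$ on $[-L,0]$. The functions $\sin(n\pi x/L)$ on that interval, with $1\le n\le\delta L^2/\pi$, span a space on which the mean energy is at most $2\delta^2L^2$. The min-max principle gives

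$$N(2\delta^2L^2)\ge\lfloor\delta L^2/\pi\rfloor.$$

Hence $\limsup N(E)/E\ge1/(2\pi\delta)$ for every $\delta$, a contradiction.

It follows that $\Phi\equiv0$, so $W\equiv0$ and $r\equiv0$. Thus $u$ satisfies the boundary condition on $(0,T)$, and Lemma 2(i) gives $\psi\in\mathcal S_\lambda$.

For sharpness take $V=x^2$, $\lambda=\infty$ and $T=\pi$. The eigenvalues of $H$ are $2n+1$, and those of the two Dirichlet half-line operators are $4n+3$. Hence $U(\pi)=\hat U_r(\pi)=-1$, and every state is consistent. Yet $\mathcal S_\infty$ contains only the odd states. ∎

Theorems 2 and 3 together solve the problem of [4] for every subquadratic potential in our class. They also show that the condition $\psi(0)=\beta\psi'(0)$ stated there has to be read as holding at all times. A smooth free packet supported in $x<0$ satisfies it initially, but does not satisfy (13).

### D. Arrival probabilities

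Each $t$ has so far defined its own pair of histories. To obtain an arrival time distribution from one consistent family, we would have to admit the history $C_1(s)-C_1(t)$ of first arrival during $(s,t]$. This cannot be done at arbitrary resolution.

**Theorem 4.** *Let $\psi\in D(H)$ satisfy (9), and let $s<T$ be a time with $J(s)\neq0$. There are times $t>s$, arbitrarily close to $s$, at which the histories $C_1(s)-C_1(t)$ and $C_1(t)$ are not consistent.*

*Proof.* Suppose they are consistent for all small $\epsilon=t-s>0$. Then

$$\|(C_1(s)-C_1(t))\psi\|^2=p_1(s)-p_1(t)=\int_s^tJ=O(\epsilon).$$

Put $\phi=u(s)\in D(H)$. The left side equals $\|U(\epsilon)Q\phi-QU(\epsilon)\phi\|^2$, and $U(\epsilon)\phi=\phi+O(\epsilon)$. Hence $\|(U(\epsilon)-1)Q\phi\|^2=O(\epsilon)$.

For $E'\ge E$, the mean of $|e^{-iE'\epsilon}-1|^2$ over $0<\epsilon<2/E$ is at least one. The spectral weight of $Q\phi$ above $E$ is therefore $O(1/E)$.

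Let $\phi_n$ be the part of $Q\phi$ with energy in $[2^n,2^{n+1})$, for $n\geq0$. Then $\|\phi_n\|=O(2^{-n/2})$ and $\|\phi_n'\|^2\le\langle\phi_n,H\phi_n\rangle=O(1)$. Consequently

$$\|\phi_n\|_\infty^2\le\|\phi_n\|\,\|\phi_n'\|=O(2^{-n/2}).$$

The series $\sum\phi_n$ converges uniformly, and the part with energy below one is continuous. So $Q\phi$ is continuous, which forces $A(s)=0$ and $J(s)=0$, a contradiction. ∎

What the decoherent pairs determine is the cumulative probability (10), whose density is the current. For a free state in $\mathcal S_\lambda\cap D(H)$ with $\operatorname{Im}\lambda>0$, this density is never Kijowski's distribution [20]. The latter integrates to one over all times, whereas

$$\int_{-\infty}^{\infty}J\,dt=\|\psi_+\|^2-\|\psi_-\|^2<1,$$

because $R$ in (13) has at most one zero.

## IV. CONCLUSIONS

The zero crossing probabilities of [3,4] come from the self-adjointness of the boundary condition, and not from the demand for exact consistency. With passive conditions in the PDX, an isolated particle has exactly decoherent crossing histories for an open set of states, and the probability of crossing can be arbitrarily close to one. For nodeless states the criterion is absence of backflow. This is an exact and two-way form of the connection found approximately in [9]. For a fixed condition the decoherent states are given by (12). In the reflecting case with a subquadratic potential, not even an isolated time admits others.

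The results have definite limits. The converse in Theorem 1 concerns states in $D(H)$, bounded $\lambda$, and the exact vanishing of $d$ throughout an interval. It makes no claim about approximate decoherence, or about the vanishing of $\operatorname{Re}d$ alone. Like the Robin propagators of [4], absorbing propagators differ from the Zeno limit of ideal position measurements, which is the hard wall [21]. Finally, Theorem 4 excludes arbitrarily fine arrival time histories for these states, but we have not determined which fixed finite partitions of the time axis can decohere exactly.
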